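# Optimal unlearning regularization for Boltzmann Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltzmann Machines inferred from data are often close to criticality, and regularization is used to give up some accuracy in exchange for robustness. Ventura, Cocco, Monasson and Zamponi found numerically that a regularizer inspired by Hebbian unlearning makes this exchange better than $L_p$ penalties. We introduce a convex regularizer, *proximal unlearning*, and prove that it is optimal in two senses. For any data, size and strength, it has the least spin-glass susceptibility among all distributions with the same magnetizations and the same Kullback–Leibler (KL) divergence to the maximum-likelihood machine. For large Sherrington–Kirkpatrick models at any $\beta<1$ and weak regularization, it lowers the specific heat at the smallest KL cost available to any Boltzmann Machine. This cost is $1-\beta^2$ times that of unlearning regularization. We also give a closed form at every strength. At the critical point, the closed form lowers the specific heat per spin by $\Delta$ at a cost of order $\Delta^3$, against $\Delta^2$ for a change of temperature.

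## I. Introduction

A Boltzmann Machine (BM) models binary data by pairwise interactions. Machines fitted to real data tend to lie near a critical point [2,3], where a small change in the parameters strongly changes the generated samples. This matters in applications where the parameters are rescaled after training [4].

Ventura et al. [1] formulated the problem as a trade-off between accuracy, measured by a KL divergence, and robustness, measured by the specific heat. They proposed a regularizer related to Hebbian Unlearning (HU) [5,6]. Their simulations on the Sherrington–Kirkpatrick (SK) model show that it outperforms $L_1$ and $L_2$ penalties. The size of this advantage, and the best achievable trade-off, were left undetermined.

Related theory treats regularization and temperature tuning in Gaussian and spherical machines [7,8], and thermal unlearning in associative memories [9]. Susceptibility-based penalties [10] and projections onto fast-mixing Ising models [11] have also been proposed. To our knowledge, none of these works identifies the optimal trade-off for binary spins.

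The goal of this study is to find a regularizer that attains it. The rule is to learn first and unlearn afterwards: we apply one implicit step of thermal HU to the maximum-likelihood machine.

Say that a regularizer has *efficiency* $\eta$ if a small reduction $\Delta$ of the specific heat per spin costs $\Delta^2/\eta$ in symmetric KL divergence per spin. For SK data at inverse temperature $\beta<1$ we prove the following large-$N$ values.

| Regularizer | Efficiency |
|---|---|
| $L_1$ | at most that of $L_2$ |
| $L_2$ | $2\beta^2(1-\beta^2)^4/(1+4\beta^2+\beta^4)$ |
| Unlearning regularization [1] | $2\beta^2$ |
| **Proximal unlearning** | $2\beta^2/(1-\beta^2)$ |
| Best possible for a BM | $2\beta^2/(1-\beta^2)$ |

The advantage found in [1] thus becomes a theorem in this regime. The new method improves on it by a factor that diverges at criticality.

The article is organized as follows. Section II defines the machines and the performance measures. Section III introduces proximal unlearning and proves its optimality for arbitrary data. Section IV solves it for the SK model at finite strength. Section V treats weak regularization, where the rule reduces to HU, and proves the table.

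## II. Generative modeling

### A. Boltzmann Machines

A BM on $S\in\{\pm1\}^N$ is a distribution
$$P_{J,h}(S)\propto\exp\left(\tfrac12S^TJS+h^TS\right),$$
with $J$ symmetric. The diagonal of $J$ is immaterial, and $J^\circ$ denotes $J$ with its diagonal removed. We write $\tau(U)=\mathrm{Tr}\,U/N$ and $U\cdot V=\frac12\mathrm{Tr}\,UV$. The norm $\|U\|$ is the Frobenius norm, and $c(Q)$ is the covariance matrix of a distribution $Q$.

The maximum-likelihood machine $P_d$ has parameters $J_d=J_d^\circ$ and $h_d$, assumed finite. It reproduces the means $m$ and the covariance $c_d$ of the data.

At zero field, let
$$A(J)=\log\Big(2^{-N}\sum_S e^{S^TJS/2}\Big).$$
This function is convex, with gradient $c(J)=\langle SS^T\rangle$. Its Hessian is the Fisher matrix $H$, which satisfies $V\cdot HV=\mathrm{Var}(\frac12S^TVS)$. It is positive definite on matrices with zero diagonal, and $H^{-1}$ is taken on that space.

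### B. Regularization in Boltzmann Machines

*Accuracy* is measured by the KL divergence $D$ or its symmetrization $sD$. At zero field,
$$\begin{aligned}D(P_J\|P_{J'})&=(J-J')\cdot c(J)-A(J)+A(J'),\\ sD(P_J,P_{J'})&=(J-J')\cdot\big(c(J)-c(J')\big).\end{aligned}\tag{1}$$

*Robustness* is measured by two susceptibilities:
$$C_v(J)=\partial_s^2A(sJ)\big|_{s=1}=J\cdot HJ,\qquad \chi(Q)=\tau\big(c(Q)^2\big).$$
The specific heat $C_v$, used in [1], is the response to a rescaling of the parameters. The spin-glass susceptibility $\chi$ is the mean square response of the magnetizations to a random change of the fields.

For $m=0$, the $L_2$ and $L_1$ machines with rate $\gamma$ solve
$$c(J)^\circ=c_d^\circ-\gamma J,\qquad c(J)^\circ=c_d^\circ-\gamma\,\mathrm{sign}(J),\tag{2}$$
respectively. In the second equation, $\mathrm{sign}(0)$ may take any value in $[-1,1]$.

## III. Proximal unlearning

### A. Unlearning algorithm

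Thermal HU is the flow $\dot J=-\langle SS^T\rangle^\circ$, usually started from Hebbian couplings [6]. The regularizer of [1] interpolates between this flow and BM learning through a parameter $a>0$. At its fixed points, the first and second moments satisfy
$$\langle\,\cdot\,\rangle_1+(a-1)\langle\,\cdot\,\rangle_a=a\langle\,\cdot\,\rangle_d,\tag{3}$$
where $\langle\cdot\rangle_a$ refers to the machine rescaled by $a$. This equation limits what the method can do.

**Proposition 1.**

1. For $0<a<1$, every fixed point of (3) has $c\succeq a\,c_d$. Hence $\chi\ge a^2\chi(P_d)$.
2. For $m=0$, the branch of fixed points through $J_d$ is $J=[1-(a-1)^2]J_d+O(|a-1|^3)$.
3. For $m=0$, the $L_2$ machine has $\sqrt\chi\ge\sqrt{\chi(P_d)}-\gamma\|J_d\|/\sqrt N$.

*Proof.* For $a<1$, Eq. (3) gives the machine the first two moments of a mixture in which $P_d$ has weight $a$. The covariance of such a mixture dominates $a\,c_d$.

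For the second claim, rewrite (3) as
$$a[c(J)-c_d]=-(a-1)[c(aJ)-c(J)].$$
The right side is $-(a-1)^2HJ+O(|a-1|^3)$, and the implicit function theorem gives the expansion.

The third claim follows from (2) and the triangle inequality, since the penalized minimizer has $\|J\|\le\|J_d\|$. ∎

To leading order, then, unlearning regularization is a change of temperature. For fixed $a<1$, it also inherits any divergence of the susceptibility of the data.

### B. Proximal unlearning regularization

For $\mu>0$, we minimize over $J=J^\circ$ and $\tilde h$ the loss
$$\mathcal L_\mu=\log\sum_S e^{\frac12(S-m)^TJ(S-m)+\tilde h^T(S-m)}+\frac{\|J-J_d\|^2}{4\mu}.\tag{4}$$
The exponent describes a BM with fields $h=\tilde h-Jm$. Gradient descent reads
$$\delta J_{ij}\propto-\big\langle(S_i-m_i)(S_j-m_j)\big\rangle-\frac{(J-J_d)_{ij}}{\mu},\qquad \delta\tilde h_i\propto m_i-\langle S_i\rangle.$$
It requires only one- and two-point functions at a single temperature.

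The loss is strictly convex, and it is coercive because $|m_i|<1$. Its unique minimizer $Q_\mu$, with couplings $J_\mu$ and covariance $c_\mu$, satisfies
$$\langle S\rangle=m,\qquad J_\mu=J_d-\mu\,c_\mu^\circ.\tag{5}$$
For $m=0$, this is one backward Euler step of thermal HU, of duration $\mu$, started at $J_d$.

**Theorem 1.** For every distribution $Q$ on $\{\pm1\}^N$ with means $m$,
$$\begin{aligned}D(Q\|P_d)+\tfrac{\mu N}{4}\chi(Q)={}&D(Q_\mu\|P_d)+\tfrac{\mu N}{4}\chi(Q_\mu)\\&+D(Q\|Q_\mu)+\tfrac\mu4\|c(Q)-c_\mu\|^2.\end{aligned}\tag{6}$$
In particular, if $Q\ne Q_\mu$ and $D(Q\|P_d)\le D(Q_\mu\|P_d)$, then $\chi(Q)>\chi(Q_\mu)$. Moreover,
$$\chi(Q_\mu)\le1+\frac{\|J_d\|^2}{N\mu^2}.\tag{7}$$

*Proof.* By (5), $\log(Q_\mu/P_d)$ equals $-\frac\mu2(S-m)^Tc_\mu^\circ(S-m)$ plus an affine function of $S$. The means fix the diagonal of $c(Q)$, so
$$D(Q\|P_d)-D(Q\|Q_\mu)=-\tfrac\mu2\mathrm{Tr}\big[c_\mu c(Q)\big]+\text{const}.$$
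Setting $Q=Q_\mu$ determines the constant. Completing the square gives (6).

Next, $J_\mu\cdot c_\mu^\circ$ is the symmetric divergence between $Q_\mu$ and the product measure with means $m$, so it is nonnegative. Therefore
$$\|J_d\|^2=\|J_\mu+\mu c_\mu^\circ\|^2\ge\mu^2\|c_\mu^\circ\|^2,$$
which gives (7). ∎

Identity (6) is an instance of the duality between quadratic penalties on moments and on parameters [12].

For spin-flip symmetric data, the competitors $Q$ include the zero-field $L_1$, $L_2$ and unlearning machines, at any strength and any stopping time. Unlike the lower bounds of Proposition 1, the upper bound (7) does not involve the susceptibility of the data.

## IV. Results

We now turn to the specific heat and set $m=0$. The symbols $O_P$ and $o_P$ denote orders in probability as $N\to\infty$. The letters $K$ and $\kappa$ denote large and small positive constants, which may change from line to line. The semicircle law on $[-2,2]$ is $\rho$.

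### A. Rotationally invariant machines

Let $\Gamma=O\,\mathrm{diag}(u_i)\,O^T$, with $O$ Haar distributed. Suppose that the $u_i$ lie in a fixed compact subset of $(0,\infty)$, have mean $1$, and have an empirical law converging to $\nu$. We call $\Gamma$, and the machine $J=-\Gamma^{-1}$, *admissible* if
$$\int\log(1+tu)\,d\nu(u)\ge\int\log\Big(1+\frac{t}{2-w}\Big)d\rho(w)\quad\text{for all }t>0.\tag{8}$$
This says that the spectrum is no more spread out than that of the critical SK model.

Mean-field theory predicts $c(J)\approx\Gamma$ [13,14]. The free energy of such models is known rigorously at sufficiently high temperature [15,16]. We need the covariance *and its derivatives* under condition (8). The proof refines the second moment method of [15], using the Gaussian representation of spherical integrals [17].

**Lemma 1.** Let $u_i(z)$ be analytic on a fixed disc around $0$, uniformly bounded, and of mean $1$. Suppose $\Gamma=\Gamma(0)$ is admissible. Then
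$$A(-\Gamma^{-1})=-\tfrac N2+\tfrac12\log\det\Gamma+O_P(1),\tag{9}$$
and for each fixed $n\ge0$,
$$\Big\|\partial_z^n\big[c(-\Gamma(z)^{-1})-\Gamma(z)\big]_{z=0}\Big\|=o_P(\sqrt N).\tag{10}$$

*Proof.* Let $\mathcal U_r$ be the set of complex vectors $u$ with mean $1$ and $\max_i|u_i-u_i(0)|\le r$, where $r$ is a small constant. For $u\in\mathcal U_r$, put
$$\ell(x)=(\det\Gamma)^{-1/2}e^{\frac12x^T(I-\Gamma^{-1})x},\qquad X=2^{-N}\sum_S\ell(S).$$
Thus $\ell$ is the ratio of the Gaussian densities with covariances $\Gamma$ and $I$.

Let $\pi_N$ be the law of the overlap $q=(S^1)^TS^2/N$ of two uniform configurations. Define
$$\omega(q)=\pi_N(q)\,\mathbb E\big[\ell(S^1)\overline{\ell(S^2)}\big],\qquad\sigma^2=\tau(\Gamma\bar\Gamma),$$
so that $\mathbb E|X|^2=\sum_q\omega(q)$.

*Step 1: small overlaps.* Given its Gram matrix, a pair of standard Gaussian vectors is uniformly oriented. Hence, for $|q|<1$, the expectation in $\omega$ equals $p(q)/p_0(q)$. Here $p(q)$ is the density, at
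$$G_q=N\begin{pmatrix}1&q\\q&1\end{pmatrix},$$
of the Gram matrix of two independent Gaussian vectors with covariances $\mathrm{diag}(u_i)$ and $\mathrm{diag}(\bar u_i)$. For complex $u$ these are integrable complex weights. The function $p_0$ is the corresponding Wishart density for unit covariances:
$$p_0(q)=p_0(0)(1-q^2)^{(N-3)/2},\qquad p_0(0)\asymp N^{-3/2}.$$

Laplace inversion gives, up to an absolute constant,
$$p(q)\propto\int dT_1\;e^{-\frac12\mathrm{Tr}\,TG_q}\prod_i\det\big(I-T\,\mathrm{diag}(u_i,\bar u_i)\big)^{-1/2},\tag{11}$$
where $T=T_0+iT_1$ and $T_1$ runs over real symmetric $2\times2$ matrices. For $|q|\le q_0$, we choose $T_0$ with zero diagonal and off-diagonal entries $q/\sigma^2$.

For $\|T_1\|\le r_1$, expand the logarithm of the integrand. The terms linear in $T_{11}$ and $T_{22}$ cancel because $\tau(\Gamma)=1$, leaving
$$N\Big[\tfrac14T_{11}^2\tau(\Gamma^2)+\tfrac14T_{22}^2\tau(\bar\Gamma^2)+\tfrac12\sigma^2T_{12}^2-qT_{12}+O(\|T\|^3)\Big].$$
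If $r_1$, $q_0$ and $r$ are small, its real part is at most $-\kappa N(q^2+\|T_1\|^2)$.

For $\|T_1\|>r_1$, each determinant equals
$$|u_i|^2\det\big(u_i(0)^{-1}I-iT_1+E_i\big),\qquad\|E_i\|\le K(r+q_0).$$
Its modulus is therefore at least $[1-K(r+q_0)](1+\kappa\|T_1\|^2)^{1/2}$. This region contributes at most $e^{-\kappa N}$, once $r$ and $q_0$ are small compared with $r_1^2$.

By Stirling's formula, $\pi_N(q)/p_0(q)\le KNe^{KNq^4}$ for $|q|\le q_0$. Rescaling $T_1$ by $N^{-1/2}$ and using dominated convergence, we obtain
$$\begin{aligned}|\omega(q)|&\le KN^{-1/2}e^{-\kappa Nq^2}\qquad(|q|\le q_0),\\ \sqrt N\,\omega(\xi/\sqrt N)&=B\,e^{-\xi^2/2\sigma^2}+o(1).\end{aligned}\tag{12}$$
The factor $B$ is bounded and independent of $\xi$. The estimates are uniform on $\mathcal U_r$ and for bounded $\xi$.

*Step 2: large overlaps.* First take $u=u(0)$ and $0<q<1$. The vectors $S^\pm=(S^1\pm S^2)/\sqrt2$ are orthogonal, have squared norms $N(1\pm q)$, and satisfy $\ell(S^1)\ell(S^2)=\ell(S^+)\ell(S^-)$.

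For $t>0$, let $\ell_t$ be the density ratio for the covariance $(\Gamma^{-1}+t)^{-1}$. Then
$$\ell(S^-)=\det(I+t\Gamma)^{-1/2}\,e^{tN(1-q)/2}\,\ell_t(S^-).$$
As in Step 1, $\mathbb E[\ell(S^+)\ell_t(S^-)]$ is a ratio of Gram densities. The numerator is bounded, by its Fourier integral, and the denominator is $p_0(q)$. Hence
$$\tfrac1N\log\mathbb E[\ell(S^1)\ell(S^2)]\le-\tfrac12\tau\log(I+t\Gamma)+\tfrac12t(1-q)-\tfrac12\log(1-q^2)+o(1).$$

Choose $t=q^2/(1-q)$. Apply (8) and the identity
$$\int\log(x+x^{-1}-w)\,d\rho(w)=\tfrac12x^2-\log x\qquad(0<x\le1)$$
at $x=1-q$ and $x=1$. Up to $o(1)$, the bound becomes
$$\tfrac14q^2+\tfrac12\big[q-\log(1+q)\big]\le\tfrac12q^2.$$
The left side of the bound is even in $q$. It is also uniformly Lipschitz, since $\log[\ell(S^+)\ell(S^-)]$ is affine in $q$ at fixed orientation. The bound is therefore uniform on $[-1,1]$.

Now $\pi_N(q)\le e^{-N(q^2/2+q^4/12)}$, and moving $u$ inside $\mathcal U_r$ changes $|\ell|$ by a factor at most $e^{KNr}$. After decreasing $r$, the overlaps $|q|>q_0$ have exponentially small total weight. Together with (12), this gives, uniformly on $\mathcal U_r$,
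$$\mathbb E|X|^2\le K,\qquad\sum_q\omega(q)(Nq^2-\sigma^2)\to0.\tag{13}$$

*Step 3: the covariance.* Let
$$Y=2^{-N}\sum_S\ell(S)(SS^T-\Gamma)=X\,[c(-\Gamma^{-1})-\Gamma].$$
Let $\partial$ denote differentiation along $\delta u_i=u_i^2(\bar u_i-b)$, with $b$ chosen so that $\sum_i\delta u_i=0$. Since $S^TS=\mathrm{Tr}\,\Gamma$,
$$\partial\log\ell(S)=\tfrac12(S^T\bar\Gamma S-N\sigma^2).$$
Expanding the square therefore yields
$$\mathbb E\|Y\|^2=N\sum_q\omega(q)(Nq^2-\sigma^2)-4\,\mathrm{Re}\,\mathbb E[\bar X\,\partial X].$$
On $\mathcal U_{r/2}$, Cauchy's formula and (13) give $\mathbb E|\partial X|^2\le K$. Thus $\mathbb E\|Y\|^2=o(N)$ uniformly.

A second use of Cauchy's formula shows that, at $z=0$, each derivative of $X$ is $O_P(1)$ and each derivative of $Y$ has norm $o_P(\sqrt N)$.

*Step 4: a lower bound on $X$.* We adapt an argument of Talagrand [18]. At $z=0$, the one-replica version of (11) gives $\mathbb EX=\tau(\Gamma^2)^{-1/2}+o(1)$. By (13),
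$$\mathbb EX^2\le K,\qquad\mathbb E\|Xc\|^2=N^2\sum_qq^2\omega(q)\le KN.$$
The Paley–Zygmund and Markov inequalities show that the set
$$\mathcal G=\{O:\ X\ge\kappa,\ \|c\|\le K\sqrt N\}$$
has probability bounded away from zero.

We may take $O\in SO(N)$. By concentration of Haar measure [19, Sec. 4.4], $O$ lies within Frobenius distance $O_P(N^{-1/2})$ of some $O'\in\mathcal G$. For the corresponding couplings, convexity gives
$$A(J)\ge A(J')+c(J')\cdot(J-J')\ge A(J')-O_P(1).$$
Hence $1/X=O_P(1)$, which together with (13) proves (9). Leibniz's rule applied to $Y/X$ proves (10). ∎

Write $\tau_n=\tau(\Gamma^n)$, and let $\simeq$ denote equality up to a matrix of norm $o_P(\sqrt N)$.

**Corollary 1.** Consider an admissible machine, and let $g=\nabla C_v$. For $V=O\,\mathrm{diag}(v_i)\,O^T$ with bounded deterministic $v_i$,
$$HV\simeq\Gamma^2\Big(V-\frac{\tau(\Gamma^2V)}{\tau_2}\Big).\tag{14}$$
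Moreover,
$$\frac{C_v}{N}=\frac12\Big(1-\frac1\chi\Big)+o_P(1),\qquad g\simeq\frac{2}{\tau_2^2}\,H\Gamma.\tag{15}$$

*Proof.* Apply (10) to $\Gamma(z)=(\Gamma^{-1}-zV+\zeta(z))^{-1}$, where the scalar $\zeta(z)$ is fixed by $\tau(\Gamma(z))=1$. It is analytic on a fixed disc by the implicit function theorem. The first derivative gives (14).

Taking $V=J$ gives $HJ\simeq\Gamma^2/\tau_2-\Gamma$. Hence $J\cdot HJ/N=\frac12(1-1/\tau_2)+o_P(1)$, while $\chi=\tau_2+o_P(1)$ by (10).

Finally, $g=\partial_s^2[s\,c(sJ)]$ at $s=1$. By (10) we may replace $s\,c(sJ)$ by $(\lambda(s)-J)^{-1}$, where $\lambda(s)$ makes the normalized trace equal to $s$. Then $\lambda'=-1/\tau_2$ and $\lambda''=2\tau_3/\tau_2^3$, so
$$g\simeq2\lambda'^2\Gamma^3-\lambda''\Gamma^2=\frac{2}{\tau_2^2}\,\Gamma^2\Big(\Gamma-\frac{\tau_3}{\tau_2}\Big).$$
Comparing with (14) for $V=\Gamma$ completes the proof. ∎

### B. Sherrington–Kirkpatrick model: results at convergence

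Let $W$ belong to the Gaussian orthogonal ensemble, with off-diagonal variance $1/N$. The data come from $J_d=\beta W^\circ$ with $0<\beta<1$. We use exact data moments, as in the main benchmark of [1]. The diagonal of $W$ is an auxiliary randomization and does not affect the data.

For $\mu\ge0$, define $u_\mu(w)>0$ and $\lambda$ by
$$\frac1{u_\mu}-\mu u_\mu=\lambda-\beta w,\qquad\int u_\mu\,d\rho=1.\tag{16}$$
Thus $u_0=(1+\beta^2-\beta w)^{-1}$, and for $\mu>0$,
$$u_\mu(w)=\frac{2}{\lambda-\beta w+\sqrt{(\lambda-\beta w)^2+4\mu}}.$$
This is the spectral function that appears in the proximal map of the log-determinant [20].

Let $\Gamma_\mu=u_\mu(W)$, with $\lambda$ adjusted by $o_P(1)$ so that $\tau(\Gamma_\mu)=1$. The *closed form* of proximal unlearning is
$$\tilde J_\mu=\beta W-\mu\Gamma_\mu=\lambda I-\Gamma_\mu^{-1}.$$
Once $J_d$ is known, it requires one diagonalization and no sampling.

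**Theorem 2.** Fix $\beta<1$ and $\mu>0$. Then $J_\mu\simeq\tilde J_\mu^\circ$. For both machines, in probability,
$$\begin{aligned}\chi&\to\chi_\mu:=\int u_\mu^2\,d\rho,\\ \frac{sD(\,\cdot\,,P_d)}{N}&\to d_\mu:=\frac\mu2\int u_\mu(u_0-u_\mu)\,d\rho,\\ \frac{D(\,\cdot\,\|P_d)}{N}&\to\frac12\int\Big(\frac{u_\mu}{u_0}-1-\log\frac{u_\mu}{u_0}\Big)d\rho.\end{aligned}\tag{17}$$
The closed form has
$$\frac{C_v(\tilde J_\mu)}{N}\to\frac12\Big(1-\frac1{\chi_\mu}\Big).\tag{18}$$
No admissible machine has a smaller limiting $C_v/N$ at an equal or smaller limiting $D(\cdot\|P_d)/N$.

*Proof.* We first check (8) for $\mu\ge0$. The functions $u_\mu$ and $u_*=1/(2-w)$ are increasing and have mean $1$. The difference of their inverse functions is
$$\text{const}+\frac{\mu u}{\beta}-\frac{\beta^{-1}-1}{u},$$
which increases with $u$. They therefore cross once, at some value $\hat u$, with $u_*>u_\mu$ to the right of the crossing. For $f(u)=\log(1+tu)$, concavity gives
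$$f(u_*)-f(u_\mu)\le f'(u_\mu)(u_*-u_\mu)\le f'(\hat u)(u_*-u_\mu).$$
Integration proves (8).

The eigenvalues of $W$ are independent of its Haar eigenvectors, follow the semicircle law, and have no outliers [19]. So Lemma 1 applies conditionally on them. It gives $c_d\simeq\Gamma_0$ and $c(\tilde J_\mu)=\Gamma_\mu+E$ with $E\simeq0$.

Put $V=J_\mu-\tilde J_\mu^\circ$ and $Z=c_\mu-c(\tilde J_\mu)$. Equation (5) gives $V+\mu Z=-\mu E^\circ$. Taking squared norms,
$$\|V\|^2+4\mu\,V\cdot Z+\mu^2\|Z\|^2=o_P(N).$$
By (1), $V\cdot Z\ge0$, so $V\simeq0$ and $Z\simeq0$. Convexity of $A$ then gives $A(J_\mu)=A(\tilde J_\mu^\circ)+o_P(N)$.

Substituting into (1) and (9) proves (17), and (15) gives (18). For the last claim, (6) shows that the competitor has $\chi\ge\chi_\mu-o_P(1)$. Equation (15) converts this into the bound on $C_v$. ∎

### C. SK model at the critical point

Let $\beta\to1$ after $N\to\infty$. The data susceptibility $\chi_0=1/(1-\beta^2)$ diverges. By Proposition 1, so does that of unlearning regularization at fixed $a<1$, and that of $L_2$ regularization at fixed $\gamma$. For proximal unlearning it stays finite at every $\mu>0$.

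**Corollary 2.** In this limit, as $\mu\to0$,
$$\chi_\mu\sim K_1\mu^{-1/4},\qquad d_\mu\sim K_2\mu^{3/4},$$
with $K_1,K_2>0$. Hence the closed form reaches $C_v/N=\frac12-\Delta$ at a cost $sD/N\sim8K_1^3K_2\Delta^3$. Rescaling the temperature costs $sD/N\sim\Delta^2/2$.

*Proof.* As $\beta\to1$, $u_0\to u_*$ in $L^1(\rho)$ by Scheffé's lemma, and $u_\mu$ converges uniformly. We may therefore set $\beta=1$ in (16) and in the formulas for $\chi_\mu$ and $d_\mu$.

Put $2-w=\sqrt\mu\,y$ and $\lambda=2+\sqrt\mu\,x$. Then
$$u_\mu=\frac{\phi(y+x)}{\sqrt\mu},\qquad d\rho=\frac{\mu^{3/4}}{\pi}\sqrt{y\,(1-\sqrt\mu\,y/4)}\;dy,$$
where $\phi(t)=\frac12(\sqrt{t^2+4}-t)$. By dominated convergence, the normalization $\int(u_\mu-u_*)\,d\rho=0$ becomes
$$F(x):=\int_0^\infty\sqrt y\,\Big[\phi(y+x)-\frac1y\Big]dy=0.$$
The function $F$ is continuous and strictly decreasing, with $F(0)<0$ and $F(-\infty)=+\infty$. So it has a unique zero $x_*$, and monotonicity gives $x\to x_*$.

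Writing $\phi=\phi(y+x_*)$, dominated convergence yields
$$K_1=\frac1\pi\int_0^\infty\sqrt y\,\phi^2\,dy,\qquad K_2=\frac1{2\pi}\int_0^\infty\sqrt y\,\phi\,\Big(\frac1y-\phi\Big)dy.$$
Since $F(x_*)=0$, the first factor $\phi$ in $K_2$ may be replaced by $\phi+x_*=1/\phi-y$. The integrand becomes $\sqrt y\,(1-y\phi)^2/(y\phi)$, so $K_2>0$. By (18), $\Delta=1/(2\chi_\mu)$, which gives the cubic law.

The SK model at $\beta'<1$ has $C_v/N\to\beta'^2/2$ and $sD/N\to(1-\beta')^2/2$, by (1), (10) and (15). This gives the quadratic law. ∎

The exponent cannot be improved for $\chi$. Indeed, (6) implies
$$D(Q\|P_d)/N\ge\tfrac\mu4\big[\chi_\mu-\chi(Q)\big]-o_P(1)$$
for every zero-mean $Q$. Choosing $\chi_\mu$ close to $2\chi(Q)$ shows that a large finite susceptibility costs at least a constant times $\chi(Q)^{-3}$ per spin.

## V. The Hebbian Unlearning limit

At weak regularization we can compare specific heats across *all* machines. At fixed $N$, consider a path $J=J_d+\varepsilon V+o(\varepsilon)$ with $g\cdot V<0$. Then
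$$C_v(J)-C_v(J_d)\sim\varepsilon\,g\cdot V,\qquad sD(P_J,P_d)\sim\varepsilon^2\,V\cdot HV,$$
where $g$ and $H$ are evaluated at $J_d$. The efficiency defined in the Introduction is therefore
$$\eta(V)=\frac{(g\cdot V)^2}{N\,V\cdot HV}.$$
Adding fields cannot increase $\eta$. By spin-flip symmetry, they leave $C_v$ unchanged at first order and add a positive term to $sD$.

By (5), Proposition 1 and (2), the directions of proximal unlearning, unlearning regularization, $L_2$ and $L_1$ are, respectively,
$$V_P=-c_d^\circ,\qquad V_U=-J_d,\qquad V_2=-H^{-1}J_d,\qquad V_1=-H^{-1}\mathrm{sign}(J_d).$$
The first is exactly the thermal HU direction.

**Theorem 3.** For SK data with $0<\beta<1$, in probability as $N\to\infty$,
$$\max_V\eta(V)\to\frac{2\beta^2}{1-\beta^2},\qquad\eta(V_P)\to\frac{2\beta^2}{1-\beta^2},$$
$$\eta(V_U)\to2\beta^2,\qquad\eta(V_2)\to\frac{2\beta^2(1-\beta^2)^4}{1+4\beta^2+\beta^4},$$
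and $\eta(V_1)\le\eta(V_2)+o_P(1)$.

*Proof.* We use two published facts for $\beta<1$. The first is due to El Alaoui and Gaitonde [21]:
$$\mathbb E\|c_d\|_{\rm op}\le K,\qquad\mathbb E\big\|(1+\beta^2-\beta W^\circ)\,c_d-I\big\|^2\le K.$$
With $R=(1+\beta^2-\beta W)^{-1}$, and since $\|W-W^\circ\|=O_P(1)$, it implies $\|c_d-R\|=O_P(1)$.

The second concerns the replica overlaps $q_{ab}$. By [18,22], as collected in [21, Sec. 3], up to errors $O(N^{-5/2})$,
$$\mathbb E\langle q_{12}^4\rangle=\frac{3\chi_0^2}{N^2},\qquad\mathbb E\langle q_{12}^2q_{13}^2\rangle=\frac{\chi_0^2}{N^2},\qquad\mathbb E\langle q_{12}q_{23}q_{34}q_{41}\rangle=0.\tag{19}$$

*Step 1: bounds on the Fisher matrix.* We claim that, simultaneously for all $V=V^\circ$,
$$\frac{\|V\|^2}{O_P(1)}\le V\cdot HV\le O_P(N^{3/4})\,\|V\|^2.\tag{20}$$

For the lower bound we use the Hubbard–Stratonovich decomposition, as in [23]. Let
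$$L=J_d+(1+\|J_d\|_{\rm op})I,\qquad\psi=LS+L^{1/2}\xi,$$
with $\xi$ a standard Gaussian vector. Given $\psi$, the spins are independent with means $\tanh\psi_i$. Keeping only the degree-two part of the conditional variance,
$$V\cdot HV\ge\sum_{i<j}V_{ij}^2\,\big\langle\mathrm{sech}^2\psi_i\,\mathrm{sech}^2\psi_j\big\rangle\ge\sum_{i<j}V_{ij}^2\,e^{-\langle\psi_i^2\rangle-\langle\psi_j^2\rangle}.$$
The second inequality uses $\mathrm{sech}^2x\ge e^{-x^2}$ and Jensen's inequality. For every $i$,
$$\langle\psi_i^2\rangle\le\|L\|_{\rm op}^2\|c_d\|_{\rm op}+\|L\|_{\rm op}=O_P(1).$$

For the upper bound, let $\mathcal K$ be the fourth cumulant tensor of $S$. Then
$$\mathrm{Var}(S^TVS)\le\big(2\|c_d\|_{\rm op}^2+\|\mathcal K\|\big)\|V\|^2.$$
Expanding in replicas,
$$N^{-4}\|\mathcal K\|^2=\langle q_{12}^4\rangle-6\langle q_{12}^2q_{13}^2\rangle+3\langle q_{12}^2\rangle^2+6\langle q_{12}q_{23}q_{34}q_{41}\rangle.$$
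Jensen's inequality gives $\langle q_{12}^2\rangle^2\le\langle q_{12}^2q_{13}^2\rangle$. By (19), $\mathbb E\|\mathcal K\|^2=O(N^{3/2})$, which proves (20).

*Step 2: the optimal direction.* Write $|V|_H^2=V\cdot HV$. Since $\|R-\Gamma_0\|_{\rm op}=o_P(1)$, Corollary 1 gives $g\simeq2\chi_0^{-2}HR$. The lower bound in (20) turns this into
$$\big|H^{-1}g-2\chi_0^{-2}R\big|_H=o_P(\sqrt N).\tag{21}$$
The upper bound gives $|c_d-R|_H^2=O_P(N^{3/4})$. Hence (21) also holds with $c_d$ in place of $R$.

Differentiating the Stieltjes transform of $\rho$ gives
$$\tau_2\to\frac1{1-\beta^2},\qquad\tau_3\to\frac1{(1-\beta^2)^3},\qquad\tau_4\to\frac{1+\beta^2}{(1-\beta^2)^5}.$$
By (14),
$$\frac{|R|_H^2}{N}=\frac12\Big(\tau_4-\frac{\tau_3^2}{\tau_2}\Big)+o_P(1)\to\frac{\beta^2}{2(1-\beta^2)^5}.$$
The Cauchy–Schwarz inequality for $|\cdot|_H$ then gives
$$\max_V\eta(V)=\frac{|H^{-1}g|_H^2}{N}\to\frac{2\beta^2}{1-\beta^2}.$$
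By (21) with $c_d$ in place of $R$, the direction $V_P$ attains this limit.

*Step 3: unlearning regularization.* We have $HJ_d\simeq R^2/\chi_0-R$. Therefore $|J_d|_H^2/N\to\beta^2/2$, and
$$\frac{g\cdot J_d}{N}=\chi_0^{-2}\Big(\frac{\tau_3}{\tau_2}-\tau_2\Big)+o_P(1)\to\beta^2.$$
This gives $\eta(V_U)\to2\beta^2$.

*Step 4: $L_p$ penalties.* Let $B=\beta WR^{-2}$. By (14), $HB\simeq J_d$, so (20) gives $|H^{-1}J_d-B|_H=o_P(\sqrt N)$. Consequently,
$$\frac{|V_2|_H^2}{N}\to\frac{\beta^2}{2}\int w^2(1+\beta^2-\beta w)^2d\rho=\frac{\beta^2}{2}(1+4\beta^2+\beta^4).$$
By (21),
$$-\frac{g\cdot V_2}{N}=\chi_0^{-2}\,\tau(\beta WR)+o_P(1)\to\beta^2(1-\beta^2)^2.$$
These two limits give $\eta(V_2)$.

For $L_1$, let $U=\mathrm{sign}(J_d)/\sqrt N$. The pairs $(W_{ij},U_{ij})$, $i<j$, are independent and centered, with covariance $\sqrt{2/\pi}/N$. Only covariances survive in Wigner's moment computation [19]. Thus, for polynomial $f$,
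$$\tau\big(f(W)U\big)=\sqrt{2/\pi}\;\tau\big(f(W)W\big)+o_P(1).$$
Uniform approximation extends this to continuous $f$, since $\tau(U^2)\le1$.

Let $\alpha=\sqrt{2/\pi}/\beta$. Up to $o_P(N)$, it follows that
$$g\cdot H^{-1}U=\alpha\,g\cdot H^{-1}J_d,\qquad B\cdot U=\alpha|B|_H^2.$$
By Cauchy–Schwarz,
$$U\cdot H^{-1}U\ge\frac{(B\cdot U)^2}{|B|_H^2}=\alpha^2|V_2|_H^2+o_P(N).$$
Hence $\eta(V_1)\le\eta(V_2)+o_P(1)$. ∎

Equation (21) explains why unlearning works as a regularizer. The matrix $H^{-1}g$ is the natural gradient [24] of the specific heat. At the maximum-likelihood machine, thermal HU is asymptotically the direction of *steepest descent of the specific heat per unit of KL divergence*.

## VI. Conclusions

We have established the following results.

- For arbitrary data and at every strength, proximal unlearning is a convex problem whose solution minimizes the spin-glass susceptibility at given means and given $D(\cdot\|P_d)$.
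- For large SK models and weak regularization, it is optimal among all BMs for the measures used in [1]. Its efficiency exceeds that of unlearning regularization by the factor $1/(1-\beta^2)$. This factor is about $1.2$ at $\beta=0.4$ and $5.3$ at $\beta=0.9$, and it diverges at the transition.
- Its closed form is solvable at every strength. At criticality, it reduces the specific heat at a cubic cost, while temperature rescaling has a quadratic cost.

These statements have definite limits. Theorems 2 and 3 assume exact data moments and $N\to\infty$, and in Theorem 3 the weak-regularization limit is taken first. At finite strength, the specific heat is computed for the closed form rather than for the exact minimizer, and its optimality is proved only among admissible machines. The method also needs the maximum-likelihood machine as input.

We have run no simulations. The size of the gain in specific heat for finite samples and real data remains to be measured.
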